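\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\UU}{\mathcal U}
\newcommand{\WW}{\mathcal W}
\newcommand{\XX}{\mathcal X}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[The range of cylinder homomorphisms]{Vanishing cycles and the range of
cylinder homomorphisms of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

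\begin{abstract}
Let $X$ be a general complete intersection in a complex projective space.
Shimada gave a criterion for the vanishing cycles of $X$ to be swept out by
complete intersections of a given multi-degree $\bb$ lying on $X$.
We remove the numerical hypotheses from this criterion. In an explicit range we
show that the cylinder homomorphism is an isomorphism on integral vanishing
homology. For hypersurfaces we determine the largest dimension of a complete
intersection, of any multi-degree, whose cylinders yield a non-zero vanishing
class. It follows that these cylinders verify the generalized Hodge conjecture
for exactly $31$ families of hypersurfaces of degree $\ge3$ and Hodge coniveau $\ge2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Complete intersections of small multi-degree are a basic test for
Grothendieck's generalized Hodge conjecture \cite{G}.
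Let $X\subset\P^n$ be a general complex complete intersection of multi-degree
$\ba=(a_1,\dots,a_r)$ and dimension $m=n-r$. We put
$$
V_m(X):=\Ker\bigl(H_m(X,\Z)\to H_m(\P^n,\Z)\bigr).
$$
When $X$ is Fano, the Hodge coniveau of this module of vanishing cycles is
$$
k:=\Bigl[\frac{n-\sum a_i}{\max(\ba)}\Bigr]+1,
$$
and the conjecture predicts that $V_m(X)\otimes\Q$ is supported in codimension $k$.

Let $F_\bb(X)$ be the scheme of complete intersections of multi-degree
$\bb=(b_1,\dots,b_s)$ on $X$, and let $l=n-s$ be their dimension. Sending a cycle
in $F_\bb(X)$ to the cycle that it sweeps out in $X$, we obtain the
\emph{cylinder homomorphism}
$$
\psi_\bb(X):H_{m-2l}(F_\bb(X),\Z)\to H_m(X,\Z).
$$
Its image is supported, over $\Q$, in codimension $l$; see \cite[\S1]{S}.
Shimada \cite{S} proved that the image contains $V_m(X)$ under one geometric
condition and four numerical ones. He posed the problem of making $l$ as large as
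possible, ideally equal to $k$.

Our Main Theorem, stated in \S\ref{sec:statement}, has three parts.
The first says that the geometric condition alone suffices.
The second replaces the inclusion $\Im\psi_\bb(X)\supseteq V_m(X)$ by an
isomorphism, in a range given by explicit inequalities.
The third solves Shimada's problem for hypersurfaces, taking all multi-degrees
$\bb$ into account. For complete intersections of quadrics and cubics we also
obtain a closed formula. It gives all the pairs $(n,\ba)$ that were found in
\cite{S} by Gr\"obner bases, and nine more.

We do not prove the generalized Hodge conjecture, and we do not improve the
coniveau bound for hypersurfaces due to Otwinowska \cite{O} (see also \cite{V1}).
The third part shows that no family of complete intersections can improve it
through its cylinder homomorphism.

Cylinder isomorphisms were known for lines on cubic threefolds and fourfolds
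\cite{CG,BD}, for planes on cubic fivefolds \cite{C}, and for lines on general
hypersurfaces \cite{S0,KMM}. Voisin \cite[Theorem 1.13]{V2} proved integral
surjectivity for lines on every smooth Fano complete intersection. Debarre and
Manivel \cite{DM} proved a rational Lefschetz theorem for schemes of linear
subspaces in degrees below $m-2l$. The second part is meant to go past linear
subspaces. Its proof combines the rank estimate of \cite{DM} with the affine bundle
device used for Lefschetz theorems for vector bundles \cite[\S7.1]{L}.
The third part is an analogue, for vanishing cycles, of the theorem of Ballico, Bik,
Oneto and Ventura \cite{BBOV} that a general hypersurface contains a linear
subspace of dimension $l$ as soon as it contains one cut out by $n-l$ equations
of smaller degree. We borrow their dimension bound and their
reduction to quadrics, but we need a stronger inequality.

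The plan is as follows. In \S\ref{sec:prelim} we prepare two lemmas.
The three parts of Main Theorem are proved in \S\ref{sec:node}, \S\ref{sec:lef} and
\S\ref{sec:hyp}. The generalized Hodge conjecture is discussed in \S\ref{sec:GHC}.

\smallskip\noindent
{\bf Conventions.}
(1) Homology has coefficients in $\Z$ unless others are indicated.
(2) Multi-degrees are non-decreasing, and an exponent denotes repetition.
(3) $R_d$ is the space of forms of degree $d$ in $x_0,\dots,x_n$, and $I_p$ is the
ideal of $p:=[1:0:\dots:0]$. Near $p$, forms are made into functions by setting $x_0=1$.

\section{Statement of Main Theorem}\label{sec:statement}

Let $a_1\ge2$ and $b_1\ge1$. We assume $l>0$ and
$$
w:=m-2l\ge0,
$$
so that $\psi_\bb(X)$ is defined. Let $\HH$ be the scheme of all complete intersections of
multi-degree $\bb$ in $\P^n$. We put
\begin{gather*}
V_w(F_\bb(X)):=\Ker\bigl(H_w(F_\bb(X))\to H_w(\HH)\bigr),\\
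\delta(\lambda):=(\lambda+1)(n-\lambda)-\sum_{i=1}^r\binom{a_i+\lambda}{\lambda}.
\end{gather*}
A general singular complete intersection of multi-degree $\ba$ has one node and no
other singularity. The geometric condition of \cite{S} is the following.
\begin{itemize}
\item[(N)] A general singular complete intersection of multi-degree $\ba$ contains a
member of $\HH$ that passes through the node and is smooth there.
\end{itemize}

\begin{maintheorem}
Let $X$ be a general complete intersection of multi-degree $\ba$ in $\P^n$.

{\rm(1)} If {\rm(N)} holds, then $\Im\psi_\bb(X)\supseteq V_m(X)$.

{\rm(2)} Let $\sigma$ be the number of indices $j$ with $b_j>1$, and put $\lambda:=l+\sigma$.
Suppose that $b_s\le a_1$ and $\delta(\lambda)\ge m-2\lambda\ge0$.
Then $\psi_\bb(X)$ is surjective, and maps $V_w(F_\bb(X))$ onto $V_m(X)$.
If moreover $\delta(\lambda)>m-2\lambda$, it induces an isomorphism
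$$
V_w(F_\bb(X))\cong V_m(X).
$$
When $\sigma\le1$, these assertions hold for every $X$ of multi-degree $\ba$.

{\rm(3)} Suppose that $\ba=(d)$ with $d\ge3$, and fix $l$. The following are equivalent:
\begin{itemize}
\item[(i)] $\Im\psi_\bb(X)\cap V_m(X)\ne0$ for some $\bb$ of length $n-l$;
\item[(ii)] $l(n-l+1)\ge\binom{l+d}{d}-1$;
\item[(iii)] $\psi_\bb(X)$ is surjective for $\bb=(1^{n-l})$.
\end{itemize}
\end{maintheorem}

In \cite{S}, the conclusion of (1) is obtained under the additional hypotheses
$a_i\ge b_i$ $(i\le r)$, $a_r\ge b_s$, $m>2l$, and
$m-2l\ge\#\{j\mid b_j=a_r\}-\#\{i\mid a_i=a_r\}$.

\section{Monodromy and complete families}\label{sec:prelim}

We put $P:=\bigoplus R_{a_i}$ and
$$
Q:=\{f\in P\mid f(p)=0,\ df_r(p)=0\}.
$$
Up to projective equivalence, a general $f\in Q$ defines a general singular complete
intersection, and its node is $p$ \cite[Proposition 4.9, Corollary 4.11]{S}.

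Let $\UU\subset P$ be a dense Zariski open subset over which $X$ and $F_\bb(X)$ are smooth,
and over which they and the universal family are topologically locally trivial.
For general $f\in Q$ and $\phi\in P$, the equations $f+t\phi$ lie in $\UU$ for small
$t\ne0$. They define varieties $X_t$ that carry a vanishing sphere $\Sigma$ near $p$.

\begin{lemma}\label{lem:mon}
If $[\Sigma]\in\Im\psi_\bb(X_t)$, then $\Im\psi_\bb(X)\supseteq V_m(X)$ for general $X$.
If $[\Sigma]$ is orthogonal to $\Im\psi_\bb(X_t)$, then $\Im\psi_\bb(X)\cap V_m(X)=0$ for general $X$.
\end{lemma}

\begin{proof}
The image of $\psi_\bb$ is invariant under $\pi_1(\UU)$. The conjugates of $[\Sigma]$
generate $V_m(X_t)$, a free module on which the intersection form is
non-degenerate \cite{La}.
\end{proof}

\begin{lemma}\label{lem:pencil}
Let $Y\subset\P^n$ be a closed subset of dimension $D\ge u\ge1$, and let $e_1,\dots,e_u\ge2$.
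There exist pencils of forms $G_{i,t}$ $(t\in\P^1)$ of degree $e_i$ such that
$Y\cap\{G_{1,t_1}=\dots=G_{u,t_u}=0\}$ has dimension $D-u$ for every $(t_i)\in(\P^1)^u$.
\end{lemma}

\begin{proof}
Project $Y$ finitely onto $\P^D$, and use forms in $u+1$ of the coordinates. This
reduces us to $Y=\P^u$. It is enough to show that the closed set of tuples $(G_1,\dots,G_u)$
vanishing on some curve has codimension $>u$, since general pencils then avoid it.

Fix an infinite sequence of hyperplanes, no $u+1$ of which meet. Let $C$ be an
irreducible curve, spanning a $\P^j$. The hyperplanes not containing $C$ cut out a Zariski
dense set of points on $C$, and the Hilbert function of $C$ in degree $2$ is at least $2j+1$.
So we can choose $2j+1$ of these points that impose independent conditions on quadrics,
and hence on forms of any degree $\ge2$. For fixed $j$ and fixed hyperplanes, the space
$\P^j$ and the points depend on at most $(j+1)(u-j)+(2j+1)(j-1)$ parameters.
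The points impose $(2j+1)u$ conditions on the tuple. Our set is therefore covered by countably
many constructible sets, each of codimension at least $j(u-j)+2j+1\ge u+2$.
\end{proof}

We will use Lemma~\ref{lem:pencil} as follows. Let $\tau$ be a cycle parameterizing complete
intersections $Z'$, and suppose that the pencils cut each $Z'$ properly for all $(t_i)$.
Then the intersections form a flat family over $\tau\times(\P^1)^u$, and
\begin{equation}\label{eq:sweep}
\text{the cycles $\tau$ and $\tau\times(\P^1)^u$ sweep out the same homology class.}
\end{equation}
Indeed, the new family is cut out by the class $\prod(e_i\eta+\eta_i)$, where $\eta$ and $\eta_i$
are the hyperplane classes of $\P^n$ and of the $i$-th $\P^1$. The integral of this class over
$(\P^1)^u$ is $1$.

\section{Vanishing cycles: proof of Main Theorem (1)}\label{sec:node}

As in \cite{S}, let $U$ be the vector space of pairs $(g,h)$, where $g=(g_j)$ with $g_j\in R_{b_j}$
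and $h=(h_{ij})$ with $h_{ij}\in R_{a_i-b_j}$. Define $\nu:U\to P$ by $\nu(g,h)=(\sum_jh_{ij}g_j)_i$.
Let $U_p\subset U$ be the subspace given by $g_j(p)=h_{rj}(p)=0$ for all $j$.
If $f=\nu(g,h)$ lies in $Q$, and if the $g_j$ vanish at $p$ with independent differentials, then
$df_r(p)=0$ forces $h_{rj}(p)=0$. Hence
\begin{equation}\label{eq:dom}
\text{(N) holds if and only if $\nu:U_p\to Q$ is dominant.}
\end{equation}

Suppose that (N) holds. We first assume $b_s\le a_r$. For later use, we do not assume $w\ge0$ in Steps 1--3.

Let $z=(g,h)$ be a general point of $U_p$, and put $f:=\nu(z)$ and $Z:=\{g=0\}$.
By generic smoothness, $d\nu_z(U_p)=Q$. The space
$T:=\bigcap_{i<r}\Ker df_i(p)$ has dimension $m+1$, and the Hessian $\beta$ of $f_r$ at $p$ is
non-degenerate on $T$. The subspace $T_pZ\subset T$ is isotropic. Choose a complement $N$ of $T_pZ$ in
its orthogonal $(T_pZ)^\perp\subset T$. Then $\beta|N$ is non-degenerate, and $\dim N=w+1\ge0$.

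\smallskip\noindent
{\it Step 1. The differential of $\nu$.}
For $v\in T_p\P^n=\C^n$, put $\partial_v:=x_0\sum v_i\,\partial/\partial x_i$.
Besides $Q$, the image of $d\nu_z$ contains elements of two kinds.
\begin{itemize}
\item[(a)] The element $\partial_vf=d\nu_z(\partial_vg,\partial_vh)$. Its value at $p$ is
$(df_1(v),\dots,df_{r-1}(v),0)$, and its last component has differential $\beta(v,\cdot)$ at $p$.
\item[(b)] The elements $(0,\dots,0,\sum h'_jg_j)$, obtained by varying only the last row of $h$.
They vanish at $p$. Since $b_s\le a_r$, the differential of the last component at $p$ can be any
covector that vanishes on $T_pZ$.
\end{itemize}
Every $\phi\in\Im d\nu_z$ satisfies $\phi_r(p)=0$. Conversely, (a) gives arbitrary values of
$\phi_i(p)$ for $i<r$. Then (a) with $v\in T$, together with (b), gives an arbitrary $d\phi_r(p)$. Therefore
\begin{equation}\label{eq:image}
\Im d\nu_z=\{\phi\in P\mid\phi_r(p)=0\}.
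\end{equation}
If $v\in N$, then $\partial_vf$ is the sum of an element of type (b) and an element of $Q=d\nu_z(U_p)$.
Both come from variations that do not change $g(p)$. Hence there is a linear map
\begin{equation}\label{eq:lift}
\iota:N\to\Ker d\nu_z,\qquad\iota(v)=(g',h')\quad\text{with}\quad g'(p)=-dg_p(v).
\end{equation}
It is injective, because $dg_p$ is injective on $N$.

\smallskip\noindent
{\it Step 2. A family over a disk.}
Take a general $\phi\in P$ with $\phi_r(p)=-1$. Let $\XX$ be the total space of the family
$X_t=\{f+t\phi=0\}$ over a small disk. It is smooth, and its tangent space at $p$ is $T$.
The only critical point of $t$ on $\XX$ is $p$, and the Hessian there is $\beta$.

By \eqref{eq:image}, the map $\nu$ is transverse at $z$ to the line $f+\C\phi$. The inverse image of this
line is thus smooth at $z$, with tangent space $\Ker d\nu_z$. Choose in it a germ of submanifold $F'$ with
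tangent space $\iota(N)$. Let $\WW\to F'$ be the family of the complete intersections $\{g=0\}$.
It is smooth at $(z,p)$. By \eqref{eq:lift}, the map $\WW\to\XX$ is an immersion at this point, with tangent image
$N\oplus T_pZ$. The function $t$ on $\WW$ is pulled back from $F'$. Consequently $t$ has a
critical point on $F'$ at $z$, with Hessian $\beta|N$.

Choose coordinates on $F'$ with $t=y_0^2+\dots+y_w^2$. For small $\ve>0$, let $B\subset F'$ be the ball on which
$y$ is real and $t\le\ve$. The restricted family $\WW_B$ is a relative cycle of dimension $(w+1)+2l=m+1$.
It defines a class in $H_{m+1}(\XX_\ve,X_\ve)$, where $\XX_\ve$ is the part of $\XX$ over $|t|\le\ve$.
The boundary of this class is $\psi_\bb(X_\ve)([\partial B])$.

\smallskip\noindent
{\it Step 3. Comparison with the thimble.}
Let $D^+$ and $D^-$ be the Lefschetz thimbles of $p$ over $[0,\ve]$ and $[-\ve,0]$.
The group $H_{m+1}(\XX_\ve,X_\ve)$ is infinite cyclic, generated by $[D^+]$. We have
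$\partial D^+=\Sigma$ and $D^+\cdot D^-=\pm1$.

The cycle $\WW_B$ lies over $[0,\ve]$, and its fiber over $0$ is $Z$. So it meets $D^-$ only at $(z,p)$.
The real part of $\beta$ is positive semi-definite on the tangent space of $\WW_B$ there, and negative definite on
that of $D^-$. The intersection is therefore transverse, and $[\WW_B]=\pm[D^+]$. Taking boundaries, we obtain
$$
\psi_\bb(X_\ve)([\partial B])=\pm[\Sigma].
$$
If $w=-1$, then $B$ is a point, and the same argument gives $[\Sigma]=0$, that is, $V_m(X)=0$.
By Lemma~\ref{lem:mon}, this proves (1) when $b_s\le a_r$.

\smallskip\noindent
{\it Step 4. Equations of higher degree.}
In general, write $\bb=(\bb',e_1,\dots,e_u)$, where the $e_i$ are the entries greater than $a_r$.
If $X_0$ contains a member of $\HH$, the equations of $X_0$ lie in the ideal of the generators of degree $\le a_r$.
Hence (N) holds for $\bb'$. We apply Steps 1--3 to $\bb'$. Either $V_m(X)=0$, and there is nothing to prove, or
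$\pm[\Sigma]$ is swept out by a sphere $\partial B$ of complete intersections arbitrarily close to a fixed one $Z'$.

Choose pencils of degrees $e_1,\dots,e_u$ for $Y=Z'$ by Lemma~\ref{lem:pencil}. Since $(\P^1)^u$ is compact,
they also cut all nearby members properly. Then $\partial B\times(\P^1)^u$ is a $w$-cycle in $F_\bb(X_\ve)$, and it
sweeps out $\pm[\Sigma]$ by \eqref{eq:sweep}. Lemma~\ref{lem:mon} completes the proof. \qed

\section{A Lefschetz theorem: proof of Main Theorem (2)}\label{sec:lef}

We assume the hypotheses of (2), and write $F:=F_\bb(X)$ and $M:=\dim\HH$. Let $f\in P$ define $X$.
We put $\epsilon:=1$ if $\delta(\lambda)>m-2\lambda$, and $\epsilon:=0$ otherwise.

Let $\pi:\ZZ\to\HH$ and $\alpha:\ZZ\to\P^n$ be the projections of the universal family.
Both $\HH$ and $\ZZ$ are smooth \cite[\S4]{S}. By homogeneity, $\alpha$ is a locally trivial fibration.
Its fiber over $p$ is connected, being the image of an open subset of the vector space $\{g\mid g(p)=0\}$.
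Taking inverse images by $\pi$ and images by $\alpha$, we obtain
$$
H_i(\HH,F)\xrightarrow{\ \pi^!\ }H_{i+2l}(\ZZ,\alpha^{-1}X)\xrightarrow{\ \alpha_*\ }H_{i+2l}(\P^n,X).
$$
Since $\P^n\setminus X$ is a union of $r$ affine open sets, $H_j(\P^n,X)=0$ for $j\le m$.
By the Serre spectral sequence, $\alpha_*$ is bijective for $i\le w+1$.

\begin{proposition}\label{prop:lef}
The map $\pi^!$ is injective for $i\le w+\epsilon$, and surjective for $i\le w+\epsilon+1$.
\end{proposition}

\begin{proof}
We put
$$
A:=\{\xi\in P^*\mid\xi(f)=1\},\qquad
E:=\{(Z,\xi)\in\HH\times A\mid\xi\text{ vanishes on }\textstyle\bigoplus(I_Z)_{a_i}\}.
$$
Then $E$ is a bundle of affine spaces over $\HH\setminus F$. Let $\varphi:E\to A$ be the projection.
The \emph{rank} of $\xi$ is the dimension of the smallest subspace $L\subset\C^{n+1}$ such that
$\xi\in\bigoplus\Sym^{a_i}L$. The locus $A_1\subset A$ of rank $1$ is closed. It consists of the elements
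$(t_iv^{a_i})_i$ with $\sum t_if_i(v)=1$, so it is a bundle of affine spaces over $\P^n\setminus X$.
Since $b_s\le a_1$, such an element vanishes on $\bigoplus(I_Z)_{a_i}$ if and only if $[v]\in Z$. Thus
$\varphi^{-1}(A_1)=A_1\times_{\P^n}\ZZ$.

\smallskip\noindent
{\it Step 1. Higher rank.}
Put $c(\rho):=\sum\binom{a_i+\rho-1}{a_i}$ and $\gamma(\rho):=\rho(n-2\lambda-1+\rho)-c(\rho)$. Then
$\gamma(1)=m-2\lambda$ and $\gamma(\lambda+1)=\delta(\lambda)$. As observed in \cite[\S2]{DM}, $\gamma$ is concave
if $\ba\ne(2)$. If $\ba=(2)$, it is the increasing function $\rho(m-2\lambda+(\rho-1)/2)$. In both cases
\begin{equation}\label{eq:gamma}
\gamma(\rho)+2\sigma\ge w+\epsilon\qquad(2\le\rho\le\lambda+1).
\end{equation}

The locus of rank $\rho$ in $A$ has dimension at most $\rho(n+1-\rho)+c(\rho)-1$.
Let $\xi$ be a point of it, and let $(Z,\xi)\in E$. The $\lambda$-plane cut out by the linear equations of $Z$
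contains $\P(L)$. This forces $\rho\le\lambda+1$, and imposes $\rho(n-\lambda)$ conditions. Each of the
remaining $\sigma$ equations of $Z$ must annihilate a fixed non-zero component $\xi_i$. This is a non-trivial
linear condition, because $b_j\le a_i$. Hence $\dim\varphi^{-1}(\xi)\le M-\rho(n-\lambda)-\sigma$.

By \eqref{eq:gamma}, for each $\rho\ge2$ the dimension of the locus plus twice the dimension of a fiber
is at most $2M-w-\epsilon-1$. So the sheaf $R^q\varphi_!\Z$, restricted to $A\setminus A_1$ and extended by zero,
has support of dimension at most $2M-w-\epsilon-1-q$. On an affine variety, a constructible sheaf has no
cohomology in degrees above the dimension of its support (Artin's theorem, \cite[Theorem 3.1.13]{L}).
It follows that
\begin{equation}\label{eq:res}
H^{2M-i}(A,R\varphi_!\Z)\to H^{2M-i}(A_1,R\varphi_!\Z)
\end{equation}
is injective for $i\le w+\epsilon$, and surjective for $i\le w+\epsilon+1$.

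\smallskip\noindent
{\it Step 2. Duality.}
Suppose $\sigma\le1$. Then $\HH$ is compact, and for every $X$ duality identifies $\pi^!$ with
\begin{equation}\label{eq:pull}
\pi^*:H^{2M-i}(\HH\setminus F)\to H^{2M-i}(\ZZ\setminus\alpha^{-1}X).
\end{equation}
Pulling back to the affine bundles $E$ and $\varphi^{-1}(A_1)$, we identify \eqref{eq:pull} with \eqref{eq:res}.

For arbitrary $\sigma$, duality again identifies $\pi^!$ with \eqref{eq:pull}, provided that we take
cohomology with supports relatively compact in $\HH$ and in $\ZZ$, respectively. Pulling back and enlarging supports gives a
commutative square from \eqref{eq:pull} to \eqref{eq:res}. We must show that its two new arrows are bijective.
For $\ZZ$, this follows from the local triviality of $\alpha$, which lets $R\alpha_!$ commute with direct image from the
complement of $X$.

For $\HH$, choose a smooth compactification $\overline\HH$ with normal crossing boundary $D$, over which the
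spaces $\bigoplus(I_Z)_{a_i}$ extend to a subbundle of the trivial bundle $P$. The image of $f$ in the quotient bundle has a zero
locus $\overline F$. As $f$ is general, $\overline F$ is smooth and transverse to all strata of $D$.
The bundle $E$ extends to an affine bundle over $\overline\HH\setminus\overline F$, which is proper over $A$. Hence
$$
H^*(A,R\varphi_!\Z)=H^*(\overline\HH\setminus\overline F,\ D\setminus\overline F).
$$
By transversality, extension by zero across $D$ commutes with direct image across $\overline F$.
So the right-hand side is the cohomology of $\HH\setminus F$ with supports relatively compact in $\HH$, as required.
\end{proof}

\begin{proof}[Proof of Main Theorem {\rm(2)}]
Proposition~\ref{prop:lef} gives $H_w(\HH,F)=0$. We thus have a commutative diagram with exact rows
$$
\begin{array}{ccccccccc}
H_{w+1}(\HH)&\to&H_{w+1}(\HH,F)&\to&H_w(F)&\to&H_w(\HH)&\to&0\\
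\downarrow&&\downarrow&&\downarrow&&\downarrow\\
H_{m+1}(\P^n)&\to&H_{m+1}(\P^n,X)&\to&H_m(X)&\to&H_m(\P^n)&\to&0,
\end{array}
$$
whose third vertical arrow is $\psi_\bb(X)$. The second is surjective, and is bijective if $\epsilon=1$.
All the assertions follow by a diagram chase, once we know that the first and the fourth are surjective.

One of these two arrows has target $0$. For the other, put $u:=\lceil w/2\rceil$. Then $u\ge\sigma$, since
$m\ge2\lambda$. Fix linear subspaces $\P^{\lambda-1}\subset\P^{l+u}$. The $\lambda$-planes between them form a
$\P^{u-\sigma}$, which sweeps out $\P^{l+u}$ once. If $\sigma>0$, choose pencils of the degrees $b_j>1$ for
$Y=\P^{\lambda-1}$ by Lemma~\ref{lem:pencil}. They cut all these $\lambda$-planes properly. By \eqref{eq:sweep},
the resulting cycle $\P^{u-\sigma}\times(\P^1)^\sigma$ in $\HH$ sweeps out the generator of $H_{2l+2u}(\P^n)$.
\end{proof}

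\section{Hypersurfaces: proof of Main Theorem (3)}\label{sec:hyp}

Let $\ba=(d)$ with $d\ge3$, so that $Q=(I_p^2)_d$. Condition (ii) is a rewriting of $\delta(l)\ge m-2l$.
Hence (ii) implies (iii) by Main Theorem (2). Since $V_m(X)\ne0$, (iii) implies (i).
We will prove that (i) implies (ii).

The space $F_\bb(X)$ need not be compact, so we cannot simply follow a cycle in it to the nodal fiber.
We follow the linear factors of the equation $f=\sum g_jh_j$ instead.
Let $u$ be the number of indices $j$ with $2\le b_j\le d-2$, and let $e_1,\dots,e_u$ be the corresponding numbers
$\min(b_j,d-b_j)$. In this section we put $\lambda:=l+u$. Let $S$ be the closure, in the space of forms of degree $d$ on $\P^\lambda$,
of the set of sums $\sum_{j=1}^ug_jh_j$ with $\deg g_j=e_j$. If $u=0$, then $S=\{0\}$.

\begin{proposition}\label{prop:limit}
Suppose that $\Im\psi_\bb(X)\cap V_m(X)\ne0$ for general $X$. Then, for general $f\in Q$, there is a
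$\lambda$-plane $\Lambda\ni p$ with $f|\Lambda\in S$.
\end{proposition}

\begin{proof}
Suppose not. The pairs $(f',x)$ such that $f'|\Lambda\in S$ for some $\lambda$-plane $\Lambda\ni x$ form a closed set.
So there is a ball $O$ around $p$ such that, for small $t$, no $\lambda$-plane $\Lambda$ meeting $O$ satisfies
$(f+t\phi)|\Lambda\in S$. Fix such a $t\ne0$, small enough that $\Sigma\subset X_t\cap O$.

Consider the pairs $(g,h)\in U$ such that $g$ is a regular sequence and $\sum g_jh_j=f+t\phi$. A product of general linear groups
acts freely on them, by mixing the $g_j$ of equal degree and acting dually on the $h_j$. Let $\widetilde F$ be the quotient.
The map $\widetilde F\to F_\bb(X_t)$ is a locally trivial fibration with affine spaces as fibers, hence a homotopy equivalence.
On $\widetilde F\times O$ we have a vector bundle $\mathcal E$ of rank $s$, and a section $(g,h)$ of
$\mathcal E\oplus\mathcal E^*$.

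Call \emph{selected} the components $g_j$ with $b_j=1$ and the components $h_j$ with $b_j\in\{d-1,d\}$.
They are linear forms or constants. Since $d\ge3$, at most one member of each pair $(g_j,h_j)$ is selected.
Suppose that they all vanish at a point $x\in O$. There are at most $n-\lambda$ linear forms among them, so they vanish on a
$\lambda$-plane $\Lambda\ni x$. Then $(f+t\phi)|\Lambda\in S$, which is impossible. Therefore our section takes values in the
open set $\Omega\subset\mathcal E\oplus\mathcal E^*$ where the selected components are not all zero.

Let $\Omega_0\subset\Omega$ be the smooth hypersurface $\sum g_jh_j=0$. Once the selected components are fixed, this is a
non-trivial linear equation for their partners. So $\Omega_0$ and $\Omega$ are bundles of affine spaces over the same base, and
$\Omega_0\hookrightarrow\Omega$ is a homotopy equivalence.

The section maps $\widetilde F\times(X_t\cap O)$ into $\Omega_0$. The universal family is the scheme-theoretic inverse image of the
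submanifold $\{g=0\}\subset\Omega_0$, and both have codimension $s-1$. Its cohomology class is thus pulled back from $\Omega_0$,
and consequently extends to $\widetilde F\times O$. For a $w$-cycle $\tau$ in $\widetilde F$, the intersection number
$\psi_\bb(X_t)([\tau])\cdot[\Sigma]$ is, up to sign, the value of this class on $\tau\times\Sigma$. It is zero, because $\Sigma$
bounds in $O$. This contradicts the hypothesis, by Lemma~\ref{lem:mon}.
\end{proof}

Next we estimate the codimension of $S$. Let $H(j)$ be the Hilbert function of a complete intersection of multi-degree
$(e_1,\dots,e_u)$ in $\P^\lambda$, so that
$$
\sum_jH(j)t^j=(1-t)^{-l-1}\prod_{i=1}^u(1+t+\dots+t^{e_i-1}).
$$
These complete intersections depend on $\sum H(e_i)$ parameters, and $S$ is the closure of the union of their ideals in degree $d$.
As in \cite[\S2]{BBOV}, we obtain
\begin{equation}\label{eq:codim}
\operatorname{codim}S\ge\Phi:=H(d)-\sum_{i=1}^uH(e_i).
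\end{equation}
We put $\kappa:=\bigl(\binom{l+d}{d}-1\bigr)/l$.

\begin{lemma}\label{lem:ineq}
Suppose that $u\ge1$, $l\ge2$ and $(l,d)\ne(2,4)$. Then $\Phi\ge\lambda(\kappa-u)-1/3$.
\end{lemma}

\begin{proof}
Note that $d\ge2e_i\ge4$. We first reduce to the case where all $e_i$ are $2$, following \cite[\S3]{BBOV}.
Suppose that $\theta:=e_u=\max e_i\ge3$. Let $K(j)$ be the coefficients of the above series with the $u$-th factor omitted.
They are non-decreasing, and $K(1)=\lambda$. Replacing $\theta$ by $\theta-1$ decreases $\Phi$ by
$$
K(d-\theta+1)-K(\theta)-\sum_{i<u}K(e_i-\theta+1)\ \ge\ K(\theta+1)-K(\theta)-(u-1)\lambda.
$$
The difference $K(\theta+1)-K(\theta)$ is at least the coefficient of $t^4$ in $(1+t)^{u-1}(1-t)^{-l}$, and hence at least
$$
(u-1)\binom{l+2}{3}+\binom{u-1}{2}\binom{l+1}{2}\ge(u-1)(l+2)+(u-1)(u-2)=(u-1)\lambda.
$$
So the replacement does not increase $\Phi$, and we may assume that all $e_i$ are $2$.

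Let $H_i(j)$ be the coefficients of $(1+t)^i(1-t)^{-l-1}$, and put
$\Psi_i:=H_i(d)-iH_i(2)+i(l+i)$. Then $\Psi_0=l\kappa+1$ and $\Psi_u=\Phi+u\lambda$. Moreover
$$
G_i:=\Psi_{i+1}-\Psi_i=H_i(d-1)-H_i(2)-i(l+i).
$$
It remains to show that $G_0+\dots+G_{u-1}\ge u\kappa-4/3$.

The difference $H_i(d-1)-H_i(2)$ is the sum of the coefficients of $t^3,\dots,t^{d-1}$ in $(1+t)^i(1-t)^{-l}$.
The coefficient of $t^3$ alone gives
\begin{equation}\label{eq:G}
G_i-G_0\ge i\binom{l+1}{2}+l\binom i2-i(l+i)\ge0.
\end{equation}
We have $G_0=\binom{l+d-1}{l}-\binom{l+2}{2}$. The number $G_0-\kappa$ increases with $d$, because
$l\binom{l+d-1}{l-1}\ge\binom{l+d}{l-1}$. It is positive for $(l,d)=(2,6)$ and $(3,5)$. It is also positive for $d=4$ and $l\ge4$,
because $4l^2\ge(l+3)(l+4)$. Thus $G_i\ge\kappa$ for all $i$, except possibly in two cases.
\begin{itemize}
\item If $(l,d)=(3,4)$, then $\kappa=34/3$ and $G_0=10$. By \eqref{eq:G}, $G_i\ge12$ for $i\ge1$.
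\item If $(l,d)=(2,5)$, then $\kappa=10$ and $G_0=9$. Taking the coefficient of $t^4$ into account, we get $G_i\ge13$ for $i\ge1$.
\end{itemize}
The required inequality holds in these cases too.
\end{proof}

\begin{proof}[Proof that {\rm(i)} implies {\rm(ii)}]
The monodromy representation $V_m(X)\otimes\Q$ is irreducible. So (i) implies that it is contained in $\Im\psi_\bb(X)\otimes\Q$.
The cylinder homomorphism factors through the homology of a smooth compactification of $F_\bb(X)$ in degree $m-2l$.
Therefore $V_m(X)\otimes\Q$ has Hodge coniveau at least $l$, that is, $n\ge ld$. This is already (ii) when $l=1$ or $(l,d)=(2,4)$.

In the other cases we use Proposition~\ref{prop:limit}. The $\lambda$-planes through $p$ depend on $\lambda(n-\lambda)$ parameters.
For each of them, $Q$ restricts onto the space $Q_\Lambda$ of forms on $\Lambda$ singular at $p$, which has codimension $\lambda+1$. Hence
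$$
\lambda(n-\lambda)\ge\operatorname{codim}(S\cap Q_\Lambda,\ Q_\Lambda).
$$
If $u=0$, the right-hand side is $\binom{l+d}{d}-l-1$, and we obtain (ii).
If $u\ge1$, then $S$ is irreducible and not contained in $Q_\Lambda$. By \eqref{eq:codim}, the right-hand side is at least $\Phi-\lambda$.
Lemma~\ref{lem:ineq} now gives $n-l+1\ge\kappa-1/(3\lambda)$, so that $l(n-l+1)>l\kappa-1$. Both sides are integers, and (ii) follows.
\end{proof}

\section{The generalized Hodge conjecture}\label{sec:GHC}

For a hypersurface of degree $d$ we have $k=[n/d]$. The cases $k=1$ and $d=2$ are covered by \cite[Proposition 8.1]{S}.

\begin{corollary}\label{cor:list}
Let $X\subset\P^n$ be a general hypersurface of degree $d\ge3$ with $k\ge2$. There exists $\bb$ with $l=k$ and
$\Im\psi_\bb(X)\cap V_m(X)\ne0$ if and only if $(n,d)$ is one of the following $31$ pairs:
$$
\begin{array}{c|c|c|c|c|c|c}
d&3&4&5&6&7&8\\ \hline
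n&6\text{--}17,\,19,\,20,\,23&8\text{--}11,\,14,\,15&11\text{--}14&15\text{--}17&19,\,20&23
\end{array}
$$
\end{corollary}

\begin{proof}
We solve (ii) with $l=k$ and $kd\le n<(k+1)d$. There is no solution if
$$
\textstyle\binom{k+d}{d}-1-k\bigl((k+1)d-k\bigr)
$$
is positive. This expression is convex in $d$ and vanishes at $d=1$. It is positive at $(k,d)=(2,9)$ and $(3,5)$, at $d=4$ for $k\ge4$,
and at $d=3$ for $k\ge8$. The remaining finitely many cases give the table.
\end{proof}

These are exactly the hypersurfaces in \cite[Table 8.1]{S}. That list, obtained from linear subspaces by a search in $n\le40$, is therefore
complete for all $n$ and all $\bb$. For instance, no family of complete intersection surfaces verifies the conjecture for the
general quintic in $\P^{10}$.

When $r\ge2$, non-linear complete intersections do help. The next result reduces some of them to linear subspaces of a
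hypersurface in a larger space, in the spirit of the Cayley trick.

\begin{proposition}\label{prop:cayley}
Let $\ba=((d-1)^j,d^{\,i})$ with $d\ge3$ and $i\ge1$. For $l\ge1$, put $\lambda:=l+j+i-1$, and suppose that
$$
\textstyle\lambda(n+j-\lambda+1)\ge\binom{\lambda+d}{d}-1.
$$
Then $\Im\psi_\bb(X)\supseteq V_m(X)$ for $\bb=(1^{n-\lambda},(d-1)^j,d^{\,i-1})$ and general $X$.
\end{proposition}

\begin{proof}
The hypothesis implies $n+j\ge2\lambda+1$, and hence $m\ge2l$. Apply Main Theorem (3) and Proposition~\ref{prop:limit} to
$\lambda$-planes on hypersurfaces of degree $d$ in $\P^{n+j}$. They show that (N) holds there. By \eqref{eq:dom} and generic smoothness,
there are forms $h_1,\dots,h_{n+j-\lambda}$ of degree $d-1$ in $x_0,\dots,x_\lambda$, vanishing at $p$, such that
\begin{equation}\label{eq:span}
\textstyle\sum_\mu(I_p)_1\,h_\mu=(I_p^2)_d\quad\text{on }\P^\lambda.
\end{equation}

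Now consider the following point of $U_p$ for $(n,\ba,\bb)$. The tuple $g$ consists of $x_{\lambda+1},\dots,x_n$, the last $j$ of the
$h_\mu$, and $i-1$ forms in $(I_p)_d$. The first $r-1$ components of $f$ are the non-linear entries of $g$, and
$f_r=\sum_{\mu\le n-\lambda}x_{\lambda+\mu}h_\mu$.

Varying the non-linear entries of $g$, we obtain arbitrary variations in $I_p$ of $f_1,\dots,f_{r-1}$. Varying the linear entries and the last row of
$h$ leaves these components fixed, and by \eqref{eq:span} gives an arbitrary variation of $f_r$ in $(I_p^2)_d$.
So $\nu:U_p\to Q$ is dominant. We conclude by \eqref{eq:dom} and Main Theorem (1).
\end{proof}

\begin{corollary}\label{cor:cubic}
Let $X\subset\P^n$ be a general Fano complete intersection of multi-degree $(2^j,3^i)$ with $i\ge1$. If $n+j\le17$ or $n+j\in\{19,20,23\}$,
then $V_m(X)\otimes\Q$ is supported in codimension $k$, as the generalized Hodge conjecture predicts.
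\end{corollary}

\begin{proof}
Take $l=k$ in Proposition~\ref{prop:cayley}. Then $\lambda=[(n+j)/3]$, and the inequality holds for the stated values of $n+j$.
\end{proof}

Corollary~\ref{cor:cubic} contains every pair $(n,\ba)$ of \cite[Table 8.2]{S}. It also contains the nine pairs
$$
(21,(2^2,3^i))\quad(1\le i\le4),\qquad(22,(2,3^i))\quad(1\le i\le5),
$$
which have $k\ge2$ and occur in neither of the two tables of \cite[\S8]{S}.

Two questions about cylinder homomorphisms remain open. We do not know whether (N) is necessary for each individual $\bb$, and
we have not determined the largest possible $l$ when $r\ge2$.

\begin{thebibliography}{BBOV}

\bibitem[BBOV]{BBOV} E.~Ballico, A.~Bik, A.~Oneto and E.~Ventura,
\emph{Strength and slice rank of forms are generically equal}, arXiv:2102.11549.

\bibitem[BD]{BD} A.~Beauville and R.~Donagi,
\emph{La vari\'et\'e des droites d'une hypersurface cubique de dimension $4$},
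C. R. Acad. Sci. Paris S\'er. I \textbf{301} (1985), 703--706.

\bibitem[C]{C} A.~Collino, \emph{The Abel--Jacobi isomorphism for the cubic fivefold},
Pacific J. Math. \textbf{122} (1986), 43--55.

\bibitem[CG]{CG} C.~H.~Clemens and P.~A.~Griffiths,
\emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. \textbf{95} (1972), 281--356.

\bibitem[DM]{DM} O.~Debarre and L.~Manivel,
\emph{Sur la vari\'et\'e des espaces lin\'eaires contenus dans une intersection compl\`ete},
Math. Ann. \textbf{312} (1998), 549--574.

\bibitem[G]{G} A.~Grothendieck, \emph{Hodge's general conjecture is false for trivial reasons},
Topology \textbf{8} (1969), 299--303.

\bibitem[KMM]{KMM} A.~Kuznetsov, L.~Manivel and D.~Markushevich,
\emph{Abel--Jacobi maps for hypersurfaces and non commutative Calabi--Yau's}, arXiv:0806.1154.

\bibitem[La]{La} K.~Lamotke, \emph{The topology of complex projective varieties after S.~Lefschetz},
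Topology \textbf{20} (1981), 15--51.

\bibitem[L]{L} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[O]{O} A.~Otwinowska, \emph{Remarques sur les groupes de Chow des hypersurfaces de petit degr\'e},
C. R. Acad. Sci. Paris S\'er. I \textbf{329} (1999), 51--56.

\bibitem[S0]{S0} I.~Shimada, \emph{On the cylinder isomorphism associated to the family of lines on a hypersurface},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{37} (1990), 703--719.

\bibitem[S]{S} I.~Shimada, \emph{Vanishing cycles, the generalized Hodge conjecture and Gr\"obner bases},
arXiv:math/0311180.

\bibitem[V1]{V1} C.~Voisin, \emph{Coniveau $2$ complete intersections and effective cones}, arXiv:0809.0870.

\bibitem[V2]{V2} C.~Voisin, \emph{On the coniveau of rationally connected threefolds},
Geom. Topol. \textbf{26} (2022), 2731--2772.

\end{thebibliography}

\end{document}
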